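\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Convergence of spectra for non-selfadjoint Anderson models]{Convergence of spectra for non-selfadjoint Anderson models in every dimension}
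\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the spectra of large truncations of a periodic complex symmetric band operator in $\ell^2(\Z^d)$ with an i.i.d.\ bounded complex potential. If the single-site distribution has a H\"older component, then the spectra under periodic boundary conditions converge almost surely to the closure $\Sigma_\pi$ of the union of the spectra of all periodic realisations. For every distribution, Bernoulli included, $\Sigma_\pi$ contains the boundary of the almost sure spectrum, so the two sets differ at most by the filling of holes. We deduce almost sure spectral exactness in the whole plane for two classes of models, which include those with uniform imaginary or complex disorder.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the approximation of a two-dimensional essential spectrum by eigenvalues of large matrices. We consider the non-selfadjoint Anderson model
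$$H_\om:=T+\om\quad\text{in }\ell^2(\Z^d),\qquad d\in\N.$$
Here $T$ is a periodic complex symmetric band operator, for instance the discrete Laplacian. The values $\om_x$ of the potential are independent, with a common distribution $\mu$ of compact support $V\subset\C$. Put $\Omega:=V^{\Z^d}$ and
$$\Sigma:=\bigcup_{\om\in\Omega}\sigma(H_\om),\qquad
\Sigma_\pi:=\overline{\bigcup_{\om\in\Omega\text{ periodic}}\sigma(H_\om)}.$$
Almost surely $\sigma(H_\om)=\Sigma$, see~\cite{Davies1}. For truncations $H_{\om,n}$ to large boxes we ask whether
\begin{align}
\lim_{n\to\infty}\sigma(H_{\om,n})&=\Sigma_\pi\quad\text{almost surely},\label{eq.q1}\\
\Sigma_\pi&=\Sigma.\label{eq.q2}
\end{align}
Together these identities say that truncation is \emph{spectrally exact}: every spectral point is approximated (\emph{spectral inclusion}), and no other point is (\emph{no spectral pollution}).

For real $T$ and $V$, with periodic boundary conditions, both identities are classical \cite{Pastur,KS,KM}. The proofs use the fact that an approximate eigenvector forces a nearby eigenvalue, which is false for non-normal operators. In the non-selfadjoint theory of B\"ogli~\cite{Boegli}, spectral inclusion is obtained for isolated points outside the limiting essential spectrum. That theory gives no inclusion here, because all of $\Sigma$ is essential spectrum. Inclusion inside the essential spectrum is known for decaying dissipative perturbations of selfadjoint operators, by Marletta and Naboko~\cite{MN} in one dimension and by Colbrook and Marletta~\cite{CM} in any dimension. There the essential spectrum is real.

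For random non-selfadjoint operators the eigenvalues can miss whole open parts of the spectrum \cite{Davies2,TCE}. The positive results known to us are one-dimensional. Goldsheid and Khoruzhenko~\cite{GK} found the limiting eigenvalue distribution of random Jacobi matrices, and Chandler-Wilde and Lindner~\cite{CL} proved convergence of their pseudospectra. The analogue of~\eqref{eq.q2} for a model with random hopping signs was conjectured by Chandler-Wilde, Chonchaiya and Lindner~\cite{CCL}; see~\cite{Hagger,CH} for partial results.

We prove the following in every dimension, at every strength of the disorder.
\begin{enumerate}[(1)]
\item If $\mu$ has a H\"older component, then \eqref{eq.q1} holds for periodic boundary conditions. For \emph{any} symmetric boundary conditions, each neighbourhood of each point of $\Sigma_\pi$ contains at least $cn^d$ eigenvalues, except with exponentially small probability (Theorem~\ref{thm.conv}).
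\item For \emph{every} $\mu$ we have $\partial\Sigma\subset\Sigma_\pi$. Thus \eqref{eq.q2} holds up to the filling of holes (Theorem~\ref{thm.bdry}).
\item The identity \eqref{eq.q2} holds in full if $V$ is a union of discs of one radius, and also if $V$ is convex and $T$ is the Laplacian (Corollaries~\ref{cor.convex} and~\ref{cor.discs}).
\end{enumerate}
Two questions remain open. We do not prove \eqref{eq.q2} for all $V$. For distributions without a H\"older component, we obtain inclusion only on $\partial\Sigma$ and only along subsequences.

Both main proofs replace the spectral theorem by one identity. For a complex symmetric matrix with resolvent $G$, a change of the potential at two sites $x,y$ alters the determinant by a factor that determines $G(x,y)^2$. Several ingredients are borrowed. Passing from absence of zeros to convergence or decay by normal families is a known device for Jacobi matrices~\cite{Beckermann} and for graph polynomials~\cite{Regts}. Bounding an inverse by maximising a determinant is the maximal volume principle~\cite{GT}, and Lemma~\ref{lem.anti} is a fractional moment bound in the style of~\cite{AM}.

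Section~\ref{sec.conv} treats the truncations and Section~\ref{sec.bdry} the boundary of $\Sigma$. Section~\ref{sec.appl} contains the exactness results and an example showing that complex symmetry cannot be dropped.

We write $|x|$ for the maximum norm on $\Z^d$, $\D_r(\lm)$ for the open disc of radius $r$ about $\lm$, $\rd A$ for area measure, and ${\rm d_H}$ for the Hausdorff distance. Eigenvalues are counted with algebraic multiplicity. The standing assumption on $T$ is that, for some $q,R\in\N$ and all $x,y,j\in\Z^d$,
\begin{equation}\label{eq.T}
T_{xy}=T_{yx},\qquad T_{x+qj,\,y+qj}=T_{xy},\qquad T_{xy}=0\ \text{ if }|x-y|>R .
\end{equation}
The entries may be complex. For $X\subset\Z^d$ let
$$X^+:=\{y\in\Z^d:\dist(y,X)\le R\},\qquad X^-:=\{x\in X:\{x\}^+\subset X\}.$$
A \emph{cube} $\Lambda\subset\Z^d$ always has side length $L\in q\N$ with $L>2R$. The truncation to $\Lambda$ with periodic boundary conditions is the symmetric matrix
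$$H^\Lambda_\om:=T^\Lambda+\om|_\Lambda,\qquad T^\Lambda_{xy}:=\sum_{j\in\Z^d}T_{x,\,y+Lj},\quad x,y\in\Lambda.$$
Its rows and columns with index in $\Lambda^-$ are those of $H_\om$. Finally, $\Lambda_n:=\{-qn,\dots,qn-1\}^d$.

\section{Convergence of the spectra of truncations}\label{sec.conv}

We state the convergence theorem in Subsection~\ref{ss.main}, collect facts on spectra and determinants in Subsection~\ref{ss.prop}, and give the proof in Subsection~\ref{ss.proof}.

\subsection{Main convergence result}\label{ss.main}

\begin{definition}
A \emph{truncation} of $T$ is a sequence $(T_n)_{n>R}$ of non-random complex symmetric matrices, indexed by finite sets $\Gamma_n$ with $\Lambda_n\subset\Gamma_n\subset\Z^d$, such that $(T_n)_{xy}=T_{xy}$ for $x\in\Lambda_{n-R}$ and $y\in\Gamma_n$. We put $H_{\om,n}:=T_n+\om|_{\Gamma_n}$.
\end{definition}

Examples are the periodic truncation $T_n=T^{\Lambda_n}$ and the Dirichlet truncation $T_n=(T_{xy})_{x,y\in\Gamma_n}$ to sets of arbitrary shape.

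\begin{definition}
The measure $\mu$ has a \emph{H\"older component} if $\mu\ge\kappa\nu$ for some $\kappa>0$ and some probability measure $\nu$ such that, for some $s>0$,
\begin{equation}\label{eq.holder}
\sup_{z\in\C}\int|v-z|^{-s}\,\rd\nu(v)<\infty .
\end{equation}
\end{definition}

This holds as soon as a non-zero part of $\mu$ has a density with respect to area, or with respect to length on a segment. Atoms are allowed in addition.

\begin{theorem}\label{thm.conv}
Assume that $\mu$ has a H\"older component, and let $(T_n)$ be a truncation of $T$.
\begin{enumerate}[label=\rm\roman*)]
\item For each open set $U$ that meets $\Sigma_\pi$ there is $c>0$ such that, for all large $n$,
$$\PP\big(H_{\om,n}\text{ has fewer than }cn^d\text{ eigenvalues in }U\big)\le\e^{-cn^d}.$$
\item Almost surely, $\sup_{\lm\in\Sigma_\pi}\dist\big(\lm,\sigma(H_{\om,n})\big)\to0$ as $n\to\infty$.
\item For the periodic truncation, almost surely
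$${\rm d_H}\big(\sigma(H_\om^{\Lambda_n}),\Sigma_\pi\big)\longrightarrow0,\qquad n\to\infty,$$
and every weak accumulation point of the normalised eigenvalue counting measures has support exactly $\Sigma_\pi$.
\end{enumerate}
\end{theorem}

\subsection{Properties of the spectra and of maximal determinants}\label{ss.prop}

For a bounded operator $A$ let $m(A):=\inf_{\|u\|=1}\|Au\|$. If $A$ is complex symmetric, then $m(A^*)=m(A)$. In that case $A$ is invertible if and only if $m(A)>0$, and then $\|A^{-1}\|=1/m(A)$. The function
$$m(\lm):=\inf_{\om\in\Omega}m(H_\om-\lm),\qquad\lm\in\C,$$
is Lipschitz continuous with constant $1$.

We recall the Bloch decomposition. If $\om$ has period $p\in q\N$ in each direction, then $H_\om$ is unitarily equivalent to the direct integral of $p^d\times p^d$ matrices $H(\theta)$, which depend continuously on $\theta\in(\mathbb R/2\pi\Z)^d$. Hence $\sigma(H_\om)=\bigcup_\theta\sigma(H(\theta))$. If $\Lambda$ has side $p\ell$, then $H^\Lambda_\om$ is unitarily equivalent to the direct sum of the $\ell^d$ matrices $H(\theta)$ with $\ell\theta=0$.

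The following lemma is standard, cf.~\cite{Davies1}.

\begin{lemma}\label{lem.basic}
\begin{enumerate}[label=\rm\roman*)]
\item Almost surely, $m(H_\om-\lm)=m(\lm)$ for all $\lm\in\C$, and $\sigma(H_\om)=\Sigma=\{\lm:m(\lm)=0\}$.
\item For each cube $\Lambda$ and each $\om\in V^\Lambda$ we have $\sigma(H^\Lambda_\om)\subset\Sigma_\pi$ and $m(H_\om^\Lambda-\lm)\ge m(\lm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Almost surely, every finite pattern with values in $V$ occurs in $\om$, up to an arbitrarily small error, after a translation from $q\Z^d$. Since $m(H_\om-\lm)$ can be computed on finitely supported vectors, the first claim follows. The second is a consequence of the first.

ii) The matrix $H^\Lambda_\om$ is the Bloch matrix at $\theta=0$ of the periodic extension of $\om$.
\end{proof}

Fix $\rho\ge1$ with $V\subset\overline{\D_\rho(0)}$. For a square matrix $A$ and a set $S$ of indices define
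$$M_S(A):=\max\big\{|\det(A+t)|:\ t\text{ diagonal},\ |t_x|\le\rho\text{ on }S,\ t_x=0\text{ off }S\big\}.$$
The function $\lm\mapsto\log M_S(A-\lm)$ is subharmonic, and it is finite outside $\sigma(A)$.

If $A$ is symmetric with inverse $G$, and $E_x$ denotes the projection onto the $x$-th coordinate, then for $x\ne y$
\begin{equation}\label{eq.det}
\begin{aligned}
\frac{\det(A+\delta_xE_x)}{\det A}&=1+\delta_xG(x,x),\\
\frac{\det(A+\delta_xE_x+\delta_yE_y)}{\det A}&=\big(1+\delta_xG(x,x)\big)\big(1+\delta_yG(y,y)\big)-\delta_x\delta_y\,G(x,y)^2 .
\end{aligned}
\end{equation}
This shows that $M_S$, unlike the determinant itself, is insensitive to symmetric perturbations on $S$. No bound on $A$ is needed.

\begin{lemma}\label{lem.max}
Let $A$ and $E$ be complex symmetric matrices, and let $S\subset S'$ be sets of indices with $k:=\#S\ge1$. Assume that $E$ is supported in $S\times S$ and has entries of modulus at most $b$. Then, with $C$ depending only on $b$ and $\rho$,
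$$(Ck)^{-2k}M_{S'}(A)\le M_{S'}(A+E)\le(Ck)^{2k}M_{S'}(A).$$
\end{lemma}

\begin{proof}
It suffices to prove the second inequality. By fixing the variables in $S'\setminus S$ we may take $S'=S$, and by continuity we may assume $M_S(A)>0$. The maximum principle provides a maximiser $t^*$ for $M_S(A)$ with $|t^*_x|=\rho$ on $S$. Let $G:=(A+t^*)^{-1}$.

Apply \eqref{eq.det} to $A+t^*$ with $x,y\in S$, $\delta_x=-t_x^*$ and $\delta_y=-t^*_y$. By maximality both ratios have modulus at most $1$. Hence $|G(x,y)|\le2$ for all $x,y\in S$, including $x=y$. For any $t$ as in the definition of $M_S$,
$$\det(A+E+t)=\det(A+t^*)\,\det\Big(\big(I+(E+t-t^*)G\big)_{S\times S}\Big).$$
The last matrix has entries of modulus at most $1+2k(b+2\rho)$. Its determinant is therefore bounded by $k!\,(1+2k(b+2\rho))^k\le(Ck)^{2k}$.
\end{proof}

A random determinant is rarely much smaller than the maximal one.

\begin{lemma}\label{lem.anti}
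Let $\nu$ be a probability measure on $\overline{\D_\rho(0)}$ satisfying \eqref{eq.holder}. Let $t_x$, $x\in S$, be independent with distribution $\nu$, and $t_x=0$ off $S$. If $M_S(A)>0$, then
$$\E\,\Big(\frac{M_S(A)}{|\det(A+t)|}\Big)^{s}\le C^{\#S},$$
where $C\ge1$ depends only on $\nu$, $s$ and $\rho$.
\end{lemma}

\begin{proof}
For $z\in\C$ and $|\tau|,|v|\le\rho$ we have $|\tau-z|/|v-z|\le1+2\rho/|v-z|$. By~\eqref{eq.holder}, every affine function $f$ thus satisfies $\int|f|^{-s}\,\rd\nu\le C|f(\tau)|^{-s}$. The determinant is affine in each $t_x$. Apply the inequality to one variable after another, taking for $\tau$ the corresponding coordinate of a maximiser.
\end{proof}

\subsection{Proof of the convergence result}\label{ss.proof}

Let $U$ be an open disc that meets $\Sigma_\pi$. Choose $\om^*\in\Omega$ of period $p\in q\N$ and $\theta_0$ such that its Bloch matrix $H(\theta_0)$ has an eigenvalue $\lm_*\in U$. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $\lm_*$, and write
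$$\langle\varphi\rangle:=\frac1{2\pi}\int\varphi\,\Delta\chi\,\rd A .$$
Then $\langle\varphi\rangle\ge0$ for locally integrable subharmonic $\varphi$. For a matrix $A$ with eigenvalues $\lm_i$ we have $\langle\log|\det(A-\cdot)|\rangle=\sum_i\chi(\lm_i)$.

For $L\in p\N$ let $B:=\{0,\dots,L-1\}^d$ and $k:=\#(B^+\setminus B^-)\le CL^{d-1}$. In this subsection $C$ denotes constants independent of $L$ and $n$. For $\xi\in V^{B^-}$, extended by zero, put
$$\Phi_\xi(\lm):=\log M_{B\setminus B^-}(T^B+\xi-\lm).$$

\begin{lemma}\label{lem.block}
There is $c_0>0$ with the following property. For each sufficiently large $L\in p\N$ there is $\eps>0$ such that $\langle\Phi_\xi\rangle\ge c_0L^d$ whenever $|\xi_x-\om^*_x|<\eps$ for all $x\in B^-$.
\end{lemma}

\begin{proof}
Let $F_*(\lm):=\log|\det(H^B_{\om^*}-\lm)|$ and $G_*(\lm):=(H^B_{\om^*}-\lm)^{-1}$. For all $\theta$ near $\theta_0$, the matrix $H(\theta)$ has an eigenvalue at which $\chi=1$. The Bloch decomposition therefore gives $\langle F_*\rangle\ge3c_0L^d$ for some $c_0>0$ and all large $L$.

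Let $\xi^*:=\om^*|_{B^-}$. The matrices in the definition of $\Phi_{\xi^*}$ include $H^B_{\om^*}-\lm$. They differ from it by perturbations of rank at most $k$ and norm at most $2\rho$. Hence
\begin{equation}\label{eq.sandwich}
F_*\le\Phi_{\xi^*}\le F_*+k\log\big(1+2\rho\|G_*\|\big).
\end{equation}
Put $N:=p^d$. For $\lm\in U$ we have $\|(H(\theta)-\lm)^{-1}\|\le C|\det(H(\theta)-\lm)|^{-1}$. By the inequality between geometric and arithmetic means,
$$\|G_*(\lm)\|^{1/N}\le C\sum_i|\lm-\lm_i|^{-1},$$
where $\lm_i$ runs over the $L^d$ eigenvalues of $H^B_{\om^*}$. So $\int_U\|G_*\|^{1/N}\rd A\le CL^d$, and Jensen's inequality yields $\int_U\log(1+2\rho\|G_*\|)\,\rd A\le C\log L$. Now \eqref{eq.sandwich} implies, for large $L$,
$$\langle\Phi_{\xi^*}\rangle\ge3c_0L^d-CL^{d-1}\log L\ge2c_0L^d .$$

For fixed $L$, the functions $\Phi_\xi$ are uniformly bounded above on $U$. They are bounded below by the functions $\log|\det(T^B+\xi-\cdot)|$, which form a bounded set in $L^2(U)$. Since $\Phi_\xi\to\Phi_{\xi^*}$ pointwise as $\xi\to\xi^*$, Vitali's convergence theorem gives $\langle\Phi_\xi\rangle\to\langle\Phi_{\xi^*}\rangle$.
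\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.conv}}]
i) We may assume that $U$ is a disc. Let $L$ be large, to be fixed below, and let $\eps$ be as in Lemma~\ref{lem.block}.

\emph{Step 1: Good blocks.}
We generate $\om$ as follows. Each site is \emph{marked} independently with probability $\kappa$. At a marked site $\om_x$ is drawn from $\nu$, and at an unmarked site from $(\mu-\kappa\nu)/(1-\kappa)$.

Consider the translates $B'$ of $B$ by vectors in $(L+2pR)\Z^d$ for which $(B')^+\subset\Lambda_{n-R}$. The sets $(B')^+$ are disjoint. Call $B'$ \emph{good} if all sites of its \emph{shell} $(B')^+\setminus(B')^-$ are marked and $|\om_x-\om_x^*|<\eps$ on $(B')^-$. These events are independent and have the same positive probability. By Hoeffding's inequality there is $c_1>0$, depending on $L$, such that for large $n$ the number $K$ of good blocks satisfies
\begin{equation}\label{eq.K}
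\PP(K<c_1n^d)\le\e^{-c_1n^d}.
\end{equation}

Let $B_1,\dots,B_K$ be the good blocks and $S$ the union of their shells, so that $\#S=Kk$. Condition on all marks and on all $\om_x$ with $x\notin S$. The variables $\om_x$, $x\in S$, are then independent with distribution $\nu$. Let $A_0$ be the matrix $H_{\om,n}$ with the potential on $S$ replaced by zero, and put
$$F(\lm):=\log|\det(H_{\om,n}-\lm)|,\qquad\Phi(\lm):=\log M_S(A_0-\lm)\ge F(\lm).$$
The function $\Phi$ is fixed by the conditioning.

\emph{Step 2: Decoupling.}
For each $j$, delete from $A_0$ the entries that couple $B_j$ to its complement, and impose periodic boundary conditions on $B_j$. This is a symmetric perturbation supported on pairs of sites in the shell of $B_j$, with entries bounded by $2\|T\|$. The resulting matrix is the direct sum of $K$ periodic blocks and a remainder. The maximal determinant of a direct sum factorises. Applying Lemma~\ref{lem.max} once for each block, we obtain
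$$\Big|\Phi-\Phi_{\rm rest}-\sum_{j=1}^K\Phi_{\xi_j}\Big|\le CKk\log L\quad\text{almost everywhere}.$$
Here $\Phi_{\rm rest}$ is subharmonic and locally integrable, and $\xi_j$ is $\om|_{B_j^-}$ translated to $B^-$. Lemma~\ref{lem.block} gives
\begin{equation}\label{eq.Phi}
\langle\Phi\rangle\ge K\big(c_0L^d-Ck\log L\big).
\end{equation}

\emph{Step 3: Comparison of $F$ and $\Phi$.}
Let $Y\ge0$ be the average of $\Phi-F$ with respect to the probability measure proportional to $|\Delta\chi|\,\rd A$. Jensen's inequality and Lemma~\ref{lem.anti} bound the conditional expectation of $\e^{sY}$ by $C^{Kk}$. Hence, with a new constant, $Y\le CKk$ holds with conditional probability at least $1-\e^{-Kk}$. On this event, by~\eqref{eq.Phi}, the number of eigenvalues of $H_{\om,n}$ in $U$ is at least
$$\langle F\rangle\ge\langle\Phi\rangle-CKk\ge K\big(c_0L^d-CL^{d-1}\log L\big).$$
Fix $L$ so large that the last bracket is at least $1$. Together with~\eqref{eq.K} this proves~i).

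ii) Apply i) and the Borel--Cantelli lemma to each disc with rational centre and radius that meets $\Sigma_\pi$. The claim follows because $\Sigma_\pi$ is compact.

iii) By Lemma~\ref{lem.basic}~ii), all eigenvalues lie in $\Sigma_\pi$, so ii) gives Hausdorff convergence. Almost surely, each of the rational discs above contains a proportion of the eigenvalues that stays bounded away from zero. Its closure thus has positive mass under every weak accumulation point.
\end{proof}

\section{Periodic approximation of the boundary of the spectrum}\label{sec.bdry}

From now on no regularity of $\mu$ is assumed unless stated. In this section $V$ has at least two points; otherwise $\Sigma=\Sigma_\pi$ trivially.

\subsection{Main approximation result}

\begin{theorem}\label{thm.bdry}
\begin{enumerate}[label=\rm\roman*)]
\item We have $\partial\Sigma\subset\Sigma_\pi$. Consequently, $\Sigma$ is the union of $\Sigma_\pi$ and some, possibly none, of the bounded components of $\C\setminus\Sigma_\pi$.
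\item Almost surely, $\liminf_{n\to\infty}\dist\big(\lm,\sigma(H_\om^{\Lambda_n})\big)=0$ for all $\lm\in\partial\Sigma$.
\end{enumerate}
\end{theorem}

In particular, $\Sigma=\Sigma_\pi$ if $\Sigma$ has empty interior or if $\C\setminus\Sigma_\pi$ is connected.

\subsection{Properties of eigenvalue-free discs}

Let $\Lambda$ be a cube, $Q\subset\Lambda$ and $\om,\om'\in V^\Lambda$. A \emph{hybrid} is a potential $\xi\in V^\Lambda$ with $\xi_x\in\{\om_x,\om'_x\}$ on $Q$ and $\xi=\om$ off $Q$. The next result turns absence of eigenvalues into a resolvent bound that is uniform in the volume.

\begin{prop}\label{prop.decay}
For $\lm_0\notin\Sigma$ and $r,\delta>0$ there is a constant $C_*$, independent of $\Lambda,Q,\om,\om'$, with the following property. Assume that $|\om_x-\om_x'|\ge\delta$ for all $x\in Q$, and that $\sigma(H^\Lambda_\xi)\cap\D_{5r}(\lm_0)=\emptyset$ for every hybrid $\xi$. Then
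$$\big\|1_{Q^-}(H^\Lambda_\om-\lm)^{-1}1_{Q^-}\big\|\le C_*,\qquad|\lm-\lm_0|\le r.$$
\end{prop}

We use Schottky's theorem \cite[Chapter~XII]{Conway} in this form. If $g$ is holomorphic in $\D_{5r}(\lm_0)$, omits the values $\pm1$, and satisfies $|g(\lm_0)|\le b$, then $|g|\le C(b)$ on $\overline{\D_{4r}(\lm_0)}$.

\begin{proof}
The positive constants $C,c,\alpha,\beta$ below depend only on $T,V,\lm_0,r,\delta$. For a hybrid $\xi$ and $x\in Q$, let $\xi^x$ be the hybrid obtained by switching the value at $x$. Put $\delta_x:=(\xi^x)_x-\xi_x$, so that $\delta\le|\delta_x|\le C$. Define
$$f_\xi(\lm):=\det(H^\Lambda_\xi-\lm),\qquad G_\xi(\lm):=(H^\Lambda_\xi-\lm)^{-1},\qquad a^\xi_x:=\frac{f_{\xi^x}}{f_\xi}=1+\delta_xG_\xi(x,x).$$
The functions $a^\xi_x$ are holomorphic and zero-free in $\D_{5r}(\lm_0)$, and
\begin{equation}\label{eq.inv}
a_x^{\xi^x}=1/a_x^\xi .
\end{equation}
For distinct $x,y\in Q$ choose a holomorphic square root and set
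$$g^\xi_{xy}:=G_\xi(x,y)\,\Big(\frac{\delta_x\delta_y}{a_x^\xi a_y^\xi}\Big)^{1/2}.$$
The second identity in \eqref{eq.det} becomes
\begin{equation}\label{eq.key}
1-(g^\xi_{xy})^2=\frac{a_y^{\xi^x}}{a_y^\xi}.
\end{equation}
The right hand side has no zeros. So $g^\xi_{xy}$ omits the values $\pm1$, although only two values of the potential are available at each site.

\emph{Step 1: Decay near $\lm_0$.}
Let $r_0:=\min\{r,m(\lm_0)/2\}>0$. Let $\varrho(x,y):=\min_j|x-y+Lj|$ be the periodic distance on $\Lambda$, where $L$ is its side length. For $|\lm-\lm_0|\le r_0$, Lemma~\ref{lem.basic}~ii) gives $\|G_\xi(\lm)\|\le2/m(\lm_0)$.

Conjugation with the weight $\e^{\alpha\varrho(\cdot,y)}$ changes $H^\Lambda_\xi$ by at most $(2R+1)^d\|T\|(\e^{\alpha R}-1)$ in norm. For small $\alpha$, a Neumann series yields the Combes--Thomas bound $|G_\xi(x,y)|\le C\e^{-\alpha\varrho(x,y)}$. In particular $|a^\xi_x|\le C$, and $|a^\xi_x|\ge c$ by~\eqref{eq.inv}. Thus
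$$|g^\xi_{xy}|\le C\e^{-\alpha\varrho(x,y)}\quad\text{on }\overline{\D_{r_0}(\lm_0)}.$$

\emph{Step 2: Decay of the normalised kernel on a large disc.}
By Schottky's theorem, $|g^\xi_{xy}|\le C$ on $\overline{\D_{4r}(\lm_0)}$. Hadamard's three circles theorem then gives
\begin{equation}\label{eq.gdecay}
|g^\xi_{xy}|\le C\e^{-\beta\varrho(x,y)}\quad\text{on }\overline{\D_{3r}(\lm_0)}.
\end{equation}
Applying \eqref{eq.key} to both $\xi$ and $\xi^x$, we obtain on the same disc
\begin{equation}\label{eq.comp}
c\,|a_y^\xi|\le|a_y^{\xi^x}|\le C\,|a_y^\xi|,\qquad x\neq y.
\end{equation}

\emph{Step 3: The diagonal.}
Fix $y\in Q^-$ and a hybrid $\xi$. Let $\lm\in\overline{\D_{3r}(\lm_0)}$ have distance at least $r/4$ from the two points $T_{yy}+\om_y$ and $T_{yy}+\om_y'$. Among the hybrids that agree with $\xi$ outside $\{y\}^+$, choose $\eta$ such that $|f_\eta(\lm)|$ is maximal. In the rest of this step the numbers $\delta_z$ refer to $\eta$, and functions are evaluated at $\lm$.

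By maximality, $|a^\eta_z|\le1$ for all $z\in\{y\}^+$. Hence \eqref{eq.gdecay} implies
$$|G_\eta(z,y)|\le C|a^\eta_y|^{1/2},\qquad z\in\{y\}^+\setminus\{y\}.$$
Take the $(y,y)$ entry of $(H^\Lambda_\eta-\lm)G_\eta=I$, multiply it by $\delta_y$, and insert $\delta_yG_\eta(y,y)=a^\eta_y-1$. This gives
$$\delta_y\sum_{z\ne y}T_{yz}G_\eta(z,y)+(T_{yy}+\eta_y-\lm)\,a_y^\eta=T_{yy}+\eta_y+\delta_y-\lm .$$
The left hand side has modulus at most $C|a_y^\eta|^{1/2}$. Since $\eta_y+\delta_y\in\{\om_y,\om'_y\}$, the right hand side has modulus at least $r/4$. Therefore $c\le|a^\eta_y|\le1$.

The hybrid $\xi$ is reached from $\eta$ by at most $(2R+1)^d$ switches. By \eqref{eq.inv} and \eqref{eq.comp}, we conclude that $|a_y^\xi(\lm)|\le C$.

Some circle about $\lm_0$ with radius in $[r,3r]$ stays at distance at least $r/4$ from the two excluded points. The maximum principle now gives $|a^\xi_y|\le C$ on $\overline{\D_r(\lm_0)}$.

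\emph{Step 4: Conclusion.}
Step~3 and \eqref{eq.gdecay} yield $|G_\om(x,y)|\le C\e^{-\beta\varrho(x,y)}$ on $\overline{\D_r(\lm_0)}$ for all $x,y\in Q^-$, including $x=y$. The Schur test completes the proof.
\end{proof}

\subsection{Proof of the approximation result}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.bdry}}]
Let $W$ be an open set containing a point $\lm_1\in\partial\Sigma$. Choose $\lm_0\notin\Sigma$ so close to $\lm_1$ that $\D_{5r}(\lm_0)\subset W$, where $r:=|\lm_1-\lm_0|$. Let $\delta:=\frac14\operatorname{diam}V$, and let $C_*$ be given by Proposition~\ref{prop.decay}.

Since $m(\lm_1)=0$, there are $\om^*\in\Omega$ and a finitely supported unit vector $u$ with $\|(H_{\om^*}-\lm_1)u\|<1/(4C_*)$. Put $Q:=((\supp u)^+)^+$ and $\eps:=\min\{\delta/2,1/(4C_*)\}$. For $x\in Q$ define
$$V_x:=\{v\in V:|v-\om^*_x|<\eps\},\qquad V'_x:=\{v\in V:|v-\om_x^*|>3\delta/2\}.$$
These sets are non-empty and relatively open in $V$. So their $\mu$-measures are bounded below by some $\kappa_0>0$.

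\emph{Claim.} Let $\Lambda\supset Q$ be a cube, and let $\om,\om'\in V^\Lambda$ satisfy $\om_x\in V_x$ and $\om'_x\in V'_x$ for $x\in Q$. Then $H^\Lambda_\xi$ has an eigenvalue in $W$ for some hybrid $\xi$.

Suppose not. The vectors $u$ and $h:=(H^\Lambda_\om-\lm_1)u$ are supported in $Q^-$, and $\|h\|<1/(2C_*)$. Proposition~\ref{prop.decay} gives $1=\|u\|\le C_*\|h\|<1/2$, a contradiction.

i) By the Claim and Lemma~\ref{lem.basic}~ii), $W$ meets $\Sigma_\pi$. Since $W$ was arbitrary, $\lm_1\in\Sigma_\pi$. A component of $\C\setminus\Sigma_\pi$ thus avoids $\partial\Sigma$, so it is contained in $\Sigma$ or disjoint from it. The unbounded component is disjoint from $\Sigma$.

ii) Fix the potential on $\Lambda\setminus Q$. Let $\pi_0$ be the $\mu^{\otimes Q}$-measure of the set of potentials on $Q$ that produce an eigenvalue in $W$. Draw all $\om_x$ and $\om_x'$, $x\in Q$, independently from $\mu$ conditioned on $V_x$ and $V_x'$, respectively. Each of the $2^{\#Q}$ hybrids has a distribution bounded by $\kappa_0^{-\#Q}\mu^{\otimes Q}$. By the Claim and a union bound,
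$$\pi_0\ge\pi_*:=(\kappa_0/2)^{\#Q}.$$
The same bound holds for every translate of $Q$ by $q\Z^d$.

Choose $n_0>R$ such that each set $\Lambda_{(j+1)n_0}\setminus\Lambda_{jn_0}$, $j\in\N$, contains such a translate. Conditionally on the potential in $\Lambda_{jn_0}$, the periodic truncation to $\Lambda_{(j+1)n_0}$ has an eigenvalue in $W$ with probability at least $\pi_*$. Hence this happens almost surely for infinitely many $j$. It remains to let $W$ run through the rational discs that meet $\partial\Sigma$.
\end{proof}

\section{Applications and Examples}\label{sec.appl}

\subsection{Spectral exactness}

The first class includes the discrete Laplacian with a potential distributed uniformly on an imaginary interval, a rectangle or a disc.

\begin{cor}\label{cor.convex}
Let $T$ be selfadjoint with connected spectrum, and let $V$ be convex. Then $\Sigma=\Sigma_\pi=\sigma(T)+V$. If $\mu$ has a H\"older component, then for the periodic truncation and for every Dirichlet truncation
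$${\rm d_H}\big(\sigma(H_{\om,n}),\sigma(H_\om)\big)\longrightarrow0\quad\text{almost surely}.$$
\end{cor}

\begin{proof}
Constant potentials show that $\sigma(T)+V\subset\Sigma_\pi$. The compact set $\sigma(T)+V$ contains the numerical range of every $H_\om$. Hence it contains $\Sigma$ and the spectra of all Dirichlet truncations. Now apply Theorem~\ref{thm.conv}~ii) and~iii).
\end{proof}

In the second class $T$ is arbitrary subject to \eqref{eq.T}, and no formula for $\Sigma$ is available. The assumption holds, for example, if $V$ is the closure of a bounded open set with $C^2$ boundary, which need not be connected.

\begin{cor}\label{cor.discs}
Let $V=V_0+\overline{\D_r(0)}$ with $V_0$ compact and $r>0$. Then $\Sigma=\Sigma_\pi$. If $\mu$ has a H\"older component, then ${\rm d_H}\big(\sigma(H^{\Lambda_n}_\om),\sigma(H_\om)\big)\to0$ almost surely.
\end{cor}

\begin{proof}
Let $m_0$ be defined like $m$, with $V_0$ in place of $V$. Then $\Sigma\subset\{m_0\le r\}$. By Lemma~\ref{lem.basic}~i), $1/m_0$ is the resolvent norm of a single operator $H_\xi$ with $\xi\in V_0^{\Z^d}$. The resolvent norm of a bounded Hilbert space operator is subharmonic on the resolvent set, and it is not constant on any open subset of it (see \cite{Boettcher,Shargorodsky}). So it has no local maximum there, and $\{m_0\le r\}$ is the closure of $\{m_0<r\}$.

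Let $m_0(\lm)<r$. Testing on a finitely supported vector, we find a cube $\Lambda$ with $s_0:=m(H^\Lambda_\xi-\lm)<r$. Takagi's factorisation of a complex symmetric matrix gives a unit vector $u$ with $(H_\xi^\Lambda-\lm)u=s_0\overline u$. Put $w_x:=-s_0\overline{u_x}/u_x$ if $u_x\neq0$, and $w_x:=0$ otherwise; this is a diagonal version of a familiar argument for structured pseudospectra~\cite{Rump}. Then $\xi+w\in V^\Lambda$ and $(H^\Lambda_{\xi+w}-\lm)u=0$, so $\lm\in\Sigma_\pi$. The last assertion follows from Theorem~\ref{thm.conv}~iii).
\end{proof}

\subsection{Spectral radius and abscissa}

For arbitrary $V$, the growth rates of the powers of $H_\om$ and of its semigroup are determined by periodic potentials. This parallels the Berger--Wang formula for products of matrices~\cite{BW}.

\begin{cor}
For every $\mu$, almost surely,
$$\lim_{j\to\infty}\|H_\om^j\|^{1/j}=\max_{\lm\in\Sigma_\pi}|\lm|,\qquad
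\lim_{t\to\infty}\frac1t\log\|\e^{tH_\om}\|=\max_{\lm\in\Sigma_\pi}\operatorname{Re}\lm .$$
\end{cor}

\begin{proof}
The two limits are the maxima of $|\lm|$ and $\operatorname{Re}\lm$ over $\Sigma$. Both are attained on $\partial\Sigma$, and $\partial\Sigma\subset\Sigma_\pi\subset\Sigma$.
\end{proof}

\begin{example}
Let $T$ be the adjacency operator of $\Z^d$, and let $V=\{\pm\I\gamma\}$ with $0<\gamma\le2d$. The chessboard potential $\om_x=\I\gamma(-1)^{x_1+\dots+x_d}$ anticommutes with $T$, so $H_\om^2=T^2-\gamma^2$ and $0\in\Sigma_\pi$. Thus the selfadjoint formula $\Sigma=\sigma(T)+V$ fails for this Bernoulli model. Theorem~\ref{thm.bdry} still shows that periodic potentials, and almost every realisation along subsequences, detect every point of $\partial\Sigma$.
\end{example}

\subsection{The role of complex symmetry}

The last example is of the type studied in~\cite{TCE}. It shows that Theorem~\ref{thm.conv} fails without the first condition in~\eqref{eq.T}.

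\begin{example}
Let $T$ be the bilateral shift in $\ell^2(\Z)$, and let $\mu$ be uniform on $\overline{\D_{1/2}(0)}$. The constant potential $1/4$ shows that $5/4\in\Sigma_\pi$. The Dirichlet truncations are triangular, so their eigenvalues lie in $V$. An eigenvalue $\lm$ of the periodic truncation satisfies $\prod_{x\in\Lambda_n}|\lm-\om_x|=1$. By the law of large numbers, almost surely
$$\frac1{\#\Lambda_n}\sum_{x\in\Lambda_n}\log|\lm-\om_x|\longrightarrow\log|\lm|$$
locally uniformly in $|\lm|>1/2$. Hence, for large $n$, neither truncation has an eigenvalue in $\D_{1/8}(5/4)$.
\end{example}

\end{document}
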